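\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Of Thresholds and Bayes Risks:\\ Consistent Scoring Functions, Mixture Representations, and Forecast Rankings for Vector-Valued Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ranking of point forecasts can depend on the consistent scoring function that is used. For quantiles and expectiles, mixture representations and Murphy diagrams permit a comparison under all such functions at once. For vector-valued functionals, the consistent scoring functions have been known in special cases only.

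We determine them for every functional that is the nondegenerate minimizer of a smooth expected loss, in any dimension, locally on an open dense set of forecast values. No regularity is required of the scoring functions to be described. Up to a finite-dimensional term, each is a sum of mixtures of threshold scores and of Bregman type scores for ratios of Bayes risks.

This yields a dichotomy. Either all consistent scoring functions are signed mixtures from a one-parameter family, or the functional determines two independent ratios of Bayes risks, and then no finite-parameter family suffices. When the Hessians of the expected loss are diagonal with distinct entries, and a sign condition holds, we obtain a unique Choquet representation and an exact criterion for forecast dominance.
\end{abstract}

\section{Introduction}

A forecaster who is asked for a functional $T(F)$ of the predictive distribution $F$ ought to be judged by a scoring function $S(x,y)$ that is consistent, meaning that
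\[
\E_F\,S(T(F),Y)\le \E_F\,S(x,Y)
\]
for all $F$ and all forecasts $x$. There usually are many such functions, and they may rank imperfect forecasts differently (Patton 2020). Ehm et al.~(2016) resolved this ambiguity for quantiles and expectiles. They proved that every consistent scoring function is a mixture $\int S_\theta\dd H(\theta)$ of elementary scores, each belonging to a binary decision with threshold $\theta$. A plot of the mean elementary score against $\theta$, the Murphy diagram, then shows whether one forecast dominates another.

Many functionals of current interest are vector-valued, and here progress has been made case by case. The consistent scoring functions are known for vectors of expectations and their ratios (Savage 1971; Frongillo and Kash 2015), for vectors of quantiles and expectiles, and for the pair of Value at Risk and Expected Shortfall (Fissler and Ziegel 2016). Mixture representations have been found for this pair (Ziegel et al.~2020) and for Range Value at Risk (Fissler and Ziegel 2021). On the other hand, Ehm et al.~doubted that their approach extends to ternary probability forecasts, because the extremal convex functions of two variables are dense (Johansen 1974; Bronshtein 1978). Kleinberg et al.~(2023, Theorem 20) ruled out finite-parameter mixtures for four or more categories.

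The general tool in this area is Osband's principle (Osband 1985; Fissler and Ziegel 2016). It provides a differential equation that smooth consistent scores satisfy, but it does not provide the solutions. Frongillo et al.~(2016) list the question of which scoring functions elicit a given functional as one of two fundamental open problems.

Our key result answers this question, locally near generic forecast values, for all regular functionals. In suitable coordinates $x=(t_1,\dots,t_s,w)$, every consistent score has the form
\[
S=\sum_{\dim t_j=1}\int S_{j,\theta}\dd H_j(\theta)\;+\sum_{\dim t_j\ge2}S_{\psi_j}\;+\;\sum_{n=1}^N c_nS_n .
\]
Here $S_{j,\theta}$ switches on when $t_j$ exceeds $\theta$. The term $S_{\psi_j}$ is a Bregman type score generated by a convex function $\psi_j$, and the corresponding block $t_j$ is necessarily a vector of ratios of Bayes risks. Conversely, every such sum becomes consistent when a multiple of a fixed reference score is added. Thus the two classical mechanisms, thresholds and convex functions of expectations, account for all but finitely many degrees of freedom. The second sum is exactly what obstructs Murphy diagrams.

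The proof converts Osband's equation into the equation for the entropies of a symmetrizable system of conservation laws (Friedrichs and Lax 1971), and it borrows from that subject. Entropies of diagonal systems are classically found from an integrability theorem of Darboux (1910); see Serre (2000) and Benfield et al.~(2019). Jenssen and Kogan (2012) analyze strictly hyperbolic systems with three unknowns, and singular entropies akin to threshold scores appear in Perthame and Tzavaras (2000). In our problem the matrices involved need not commute, eigenvalues may be multiple, and solutions need not be smooth.

Section 2 states the representations and interprets them. Section 3 applies them to forecast rankings, Section 4 gives examples, and Section 5 discusses the scope of the results. Proofs are in the Appendices.

\section{Consistent scoring functions for vector-valued functionals}

\subsection{Consistent scoring functions}

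Let $\cF$ be a convex class of probability measures, let $U\subseteq\R^k$ be open, and let $T:\cF\to U$. A scoring function enters only through its expectation $S(x,F)=\E_F S(x,Y)$. We therefore call any real function on $U\times\cF$ that is affine in $F$ a \emph{score}, and we extend it linearly to signed combinations of distributions. Derivatives refer to $x$, and smooth means $C^\infty$.

Throughout, $T$ is \emph{regular}, in that there is a reference score $L$ with two properties.
\begin{itemize}
\item[(R1)] For each $F\in\cF$ the function $L(\cdot,F)$ is smooth, $T(F)$ is its only critical point, and its Hessian $J_F$ at this point is positive definite.
\item[(R2)] For each $x\in U$ the origin is an interior point of $\{\nabla L(x,F):F\in\cF\}$.
\end{itemize}
The first is the customary setting of M-estimation. It covers quantile type losses when the members of $\cF$ have smooth positive densities. The second is the richness assumption (V1) of Fissler and Ziegel (2016). If $\nabla L(x,F)=\E_FV(x,Y)$, with $V$ jointly measurable and $\E_F|V(\cdot,Y)|$ locally bounded, then the scores constructed in Theorems 2 and 3 are expectations of scoring functions. Indeed, they arise from $V$ by linear combinations and path integrals.

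For open $Q\subseteq U$, we call $S$ \emph{consistent on} $Q$ if $S(T(F),F)\le S(T(G),F)$ whenever $T$ maps the segment from $F$ to $G$ into $Q$. For $Q=U$ this is ordinary consistency. The property is local: a score that is consistent on each member of an open cover is consistent on the union (Appendix A1). Two scores are \emph{equivalent} if they have the same distributional gradient for every $F$.

\subsection{A Savage representation}

Fix $x_0\in U$. By (R2) there are $F_0,\dots,F_k\in\cF$ whose gradients at $x_0$ span a simplex with the origin in its interior. By the implicit function theorem, the mixture weights can serve as coordinates near $x_0$. So we may assume that
\[
T(F_x)=x,\qquad F_x=F_0+\sum_{a=1}^k x_a(F_a-F_0),
\]
for $x$ in a convex open set $O$, which we call a \emph{mixture chart}. Put
\[
g(x)=J_{F_x},\qquad v_F(x)=g(x)^{-1}\nabla L(x,F),
\]
and let $Dv_F$ be the Jacobian matrix of $v_F$.

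\head{Theorem 1 (Savage representation).} {\em A score $S$ is consistent on $O$ if and only if
\begin{equation}\label{savage}
S(x,F)=e_F(x)+\ip{\phi'(x)}{v_F(x)},
\end{equation}
where $\phi$ is convex with subgradient $\phi'$, and each $e_F$ is locally Lipschitz with $\nabla e_F=-Dv_F^\top\nabla\phi$. Given $\phi$, such functions $e_F$ exist if and only if, in the sense of distributions,
\begin{equation}\label{pde}
\nabla^2\phi\;Dv_F\ \text{ is symmetric for every }F\in\cF .
\end{equation}}

For the mean, $v_F(x)=x-\E_FY$, condition (\ref{pde}) is void, $e_F=-\phi$, and (\ref{savage}) is Savage's formula. In general, (\ref{savage}) implies Osband's equation
\begin{equation}\label{osband}
\nabla S(\cdot,F)=M\,\nabla L(\cdot,F),\qquad M=\nabla^2\phi\;g^{-1},
\end{equation}
where $M$ is now a matrix of measures. We call $\phi$ the \emph{potential} of $S$. The potential of $L$ has Hessian $g$. Equivalent consistent scores differ by a function of $F$ alone, except on the null set where $\phi$ has kinks. There the choice of $\phi'$ acts as a tie-breaking rule.

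A \emph{signed score} is locally of the form (\ref{savage}), where $\phi$ is a Lipschitz solution of (\ref{pde}) that need not be convex. For continuously differentiable scores this just means that $\nabla S=M\nabla L$ for a continuous $M$. By Theorem 1, a signed score is equivalent to a consistent one exactly when its potential is locally convex.

\subsection{Mixture representations}

Two constructions produce signed scores in abundance. First, let $t$ be a real-valued coordinate. A \emph{threshold family} for $t$ consists of signed scores
\[
S_\theta(x,F)=\one(t(x)>\theta)\,B_\theta(x,F),
\]
where $B_\theta$ is a signed score that is smooth in $(x,\theta)$. On the surface $t(x)=\theta$, it is required to equal $\ip{\nabla t}{v_F}$ times a positive function of $x$.

Second, a vector $t=(t^1,\dots,t^r)$ of coordinates is a \emph{Bayes ratio} if there are smooth signed scores $B_0$ and $B=(B_1,\dots,B_r)$ such that
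\begin{equation}\label{ratio}
B_0(x,F)>0\quad\text{and}\quad t(x)=\frac{B(x,F)}{B_0(x,F)}\qquad\text{whenever }T(F)=x .
\end{equation}
For a consistent score, the value at $x=T(F)$ is the Bayes risk. Scores that do not depend on $x$ are allowed, so ratios of expectations are a special case. Each function $\psi$ of $r$ variables yields the Bregman type score
\begin{equation}\label{bregman}
S_\psi=-\psi(t)\,B_0-\ip{\psi'(t)}{B-t\,B_0}.
\end{equation}
Constructions of this kind are due to Fissler and Ziegel (2016) and Frongillo and Kash (2021). Our main theorem says that there is essentially no third construction.

\head{Theorem 2 (structure).} {\em Every nonempty open subset of $U$ contains an open box $Q$, in suitable smooth coordinates $x=(t_1,\dots,t_s,w)$ with $s\ge0$ and $t_j\in\R^{r_j}$, for which the following hold.
\begin{itemize}
\item[(a)] If $r_j=1$, then $t_j$ has a threshold family $S_{j,\theta}$. If $r_j\ge2$, then $t_j$ is a Bayes ratio.
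\item[(b)] There are continuously differentiable signed scores $S_1,\dots,S_N$ such that every score that is consistent on a neighborhood of $\bar Q$ is equivalent on $Q$ to
\begin{equation}\label{main}
\sum_{r_j=1}\int S_{j,\theta}\dd H_j(\theta)+\sum_{r_j\ge2}S_{\psi_j}+\sum_{n=1}^Nc_nS_n ,
\end{equation}
with finite nonnegative measures $H_j$, Lipschitz convex functions $\psi_j$, and real numbers $c_n$. The tuple $(H_j,\psi_j)$ is determined up to a finite-dimensional space.
\item[(c)] Every sum (\ref{main}) is a signed score. After adding a sufficiently large multiple of $L$, it is equivalent to a score that is consistent on $Q$.
\end{itemize}}

The gradients of the $t_j$ are common left eigenvectors of the matrices $Dv_F$. In the extreme case $s=k$, the Hessians $J_F$ are therefore diagonal in the coordinates $t_1,\dots,t_k$. In this situation we can say more, and the box need not be small. Suppose that in some smooth coordinates, near a closed box $\bar Q=\prod_i[a_i,b_i]$,
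\begin{itemize}
\item[(D)] for each $x$ the matrices $J_F$ with $T(F)=x$ are diagonal, and for $i\ne j$ the ratio of their $i$th and $j$th diagonal entries is not the same for all these $F$.
\end{itemize}
Then there are smooth functions $\Gamma_{ij}$, which do not depend on $F$, such that
\begin{equation}\label{gamma}
\partial_i\partial_jL=\Gamma_{ij}\,\partial_iL+\Gamma_{ji}\,\partial_jL\qquad(i\ne j).
\end{equation}
Let $\mathcal S$ be the class of the scores that are consistent on $Q$ and whose matrix $M$ in (\ref{osband}) has finite mass on $Q$. It contains all scores that are consistent near $\bar Q$.

\head{Theorem 3 (Choquet representation).} {\em Suppose that (D) holds and that no $\Gamma_{ij}$ changes sign on $Q$. Then there are scores $S^*_{i,\theta}\in\mathcal S$, for $1\le i\le k$ and $a_i<\theta<b_i$, which jump at $x_i=\theta$ and are Lipschitz on either side, such that every member of $\mathcal S$ is equivalent to
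\begin{equation}\label{choquet}
\sum_{i=1}^k\int S^*_{i,\theta}\dd H_i(\theta)
\end{equation}
for unique finite nonnegative measures $H_i$. Every such mixture belongs to $\mathcal S$. In particular, the $S^*_{i,\theta}$ generate the extreme rays of $\mathcal S$, up to equivalence.}

\medskip
Every open set on which (D) holds contains boxes that satisfy the sign condition.

\subsection{Economic interpretation}

A threshold score describes a decision in two stages. A user enters a venture if $t(x)>\theta$, and then operates it according to the whole forecast $x$, at an expected cost of $B_\theta(x,F)$. The cost vanishes when the forecast is correct and lies on the threshold, so the threshold is a break-even point. For real-valued functionals the second stage is absent, and we recover the betting and investment problems of Ehm et al.~(2016).

A Bayes ratio describes a user who runs several activities, each according to the forecast. Their optimized costs form the vector $(B_0,B)$, and the user weights the activities in a way that depends on the predicted relative costs $t$. With one ratio, such a choice decomposes into threshold decisions. With two or more it does not, as we show next.

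\section{Forecast rankings}

\subsection{Dominance and Murphy diagrams}

Let the forecasts $X_1$ and $X_2$ take values in $Q$. Suppose that the conditional distribution $F$ of the outcome given $(X_1,X_2)$ lies in $\cF$, and that $\E\sup_Q|\nabla L(\cdot,F)|$ is finite. To exclude ties, suppose that each forecast has a Lebesgue density. Put
\[
D(S)=\E\,[S(X_2,F)-S(X_1,F)] .
\]
We say that $X_1$ \emph{dominates} $X_2$ if $D(S)\ge0$ for all $S\in\mathcal S$. Theorem 3 and Fubini's theorem give an exact criterion.

\head{Corollary 1.} {\em In the setting of Theorem 3, $X_1$ dominates $X_2$ if and only if $D(S^*_{i,\theta})\ge0$ for all $i$ and $\theta$.}

\medskip
Dominance can thus be read off a Murphy diagram with $k$ panels. More generally, if all $r_j=1$ in Theorem 2, then $s$ curves $\theta\mapsto D(S_{j,\theta})$ and $N$ numbers $D(S_n)$ determine the comparison under every consistent score.

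\subsection{When mixture representations exist}

We call a family of scores a \emph{finite-parameter family} on $Q$ if, for each $F$, its members $S(\cdot,F)$ can be covered by $O(\delta^{-d})$ balls of radius $\delta$ in $L^2(Q)$, for some finite $d$. This includes every family that depends H\"older continuously on a parameter in a bounded subset of a Euclidean space. The family \emph{generates} if every score that is consistent near $\bar Q$ is equivalent on $Q$ to a mixture of its members under a finite signed measure.

\head{Theorem 4 (obstruction).} {\em If there is a Bayes ratio with two components near the closure of a box $Q$, then no finite-parameter family generates on $Q$.}

\medskip
The map $\theta\mapsto S_{j,\theta}(\cdot,F)$ is H\"older continuous in $L^2(Q)$. So Theorems 2 and 4 combine as follows.

\head{Corollary 2 (dichotomy).} {\em On each box of Theorem 2, exactly one of the following holds.
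\begin{itemize}
\item[(a)] At most $k$ threshold families, along with finitely many further signed scores, generate.
\item[(b)] There is a Bayes ratio with two components, and no finite-parameter family generates.
\end{itemize}}

\section{Examples}

Details are given in Appendix B.

\subsection{Expected Shortfall at one and at two levels}

Let $b_\alpha(x_1,y)=x_1+(y-x_1)_+/(1-\alpha)$. This loss is consistent for the $\alpha$-quantile, and its Bayes risk is Expected Shortfall. The pair has the reference loss $e^{-x_2}(b_\alpha(x_1,y)-x_2-1)$. Condition (D) holds with $\Gamma_{12}=-1$ and $\Gamma_{21}=0$. Up to equivalence and positive factors, Theorem 3 returns the elementary scoring functions
\[
\one(x_1>\theta)\,(\one(y\le\theta)-\alpha)\qquad\text{and}\qquad\one(x_2\le\theta)\,(b_\alpha(x_1,y)-\theta)
\]
of Ziegel et al.~(2020), in a different sign convention.

Now let $T$ consist of the quantiles and Expected Shortfalls at two distinct levels. The two Expected Shortfalls form a Bayes ratio with $B_0=1$. By Theorem 4, no finite-parameter family generates the consistent scores. The same holds for the pair of mean and variance, and for probability forecasts with three categories. The latter confirms the doubts of Ehm et al.~(2016), even for signed mixtures.

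\subsection{Bivariate functionals}

Let $k=2$, and consider an open set on which the Hessians $J_F$ with $T(F)=x$ span a space of constant dimension $d$. If $d=1$, then $T$ is locally a ratio of expectations up to a change of coordinates, and case (b) of Corollary 2 applies. If $d=2$, the two common eigendirections define local coordinates that satisfy (D), so there is a Murphy diagram with two panels. If $d=3$, then $s=0$ in Theorem 2. For an outcome with four categories the level sets are segments, so only the first two cases occur.

For a concrete instance of $d=2$, let the interval forecast $x_1<x_2$ minimize the expectation of
\begin{equation}\label{interval}
\frac{(x_2-y)_+^2+(y-x_1)_+^2}{x_2-x_1}.
\end{equation}
Here (D) holds with $\Gamma_{21}=-\Gamma_{12}=1/(x_2-x_1)$, and Theorem 3 applies on every closed box in the half plane $x_1<x_2$. Unlike for Expected Shortfall, both couplings are nonzero, so that every elementary score involves both components of the forecast.

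\section{Discussion}

We have described the consistent scores of an arbitrary regular functional and located the boundary of the mixture approach to forecast rankings. The boundary is not set by the dimension of the functional. What matters is whether the functional reveals two independent ratios of Bayes risks. This is in the spirit of a conjecture of Frongillo and Kash (2015), which singles out ratios of expectations as the source of nonseparable scores.

The results have limits. Theorem 2 is local, and it makes no statement on a closed nowhere dense set where the structure may change. Its threshold scores are signed scores. That the elementary scores can be chosen consistent, with no finite-dimensional remainder, is proved only under the hypotheses of Theorem 3. Finally, we have assumed a smooth reference score and have not asked which functionals possess one.

\section*{References}
\begin{list}{}{\leftmargin 7mm\itemindent -7mm\itemsep 0mm\parsep 1mm}
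\item Ball, K. and Pajor, A. (1990) The entropy of convex bodies with ``few'' extreme points. In {\em Geometry of Banach Spaces}, pp.~25--32. Cambridge University Press.
\item Benfield, M., Jenssen, H. K. and Kogan, I. A. (2019) A generalization of an integrability theorem of Darboux. {\em Journal of Geometric Analysis}, 29. arXiv:1803.09147.
\item Boillat, G. (1972) Chocs caract\'eristiques. {\em Comptes Rendus de l'Acad\'emie des Sciences A}, 274, 1018--1021.
\item Bronshtein, E. M. (1978) Extremal convex functions. {\em Siberian Mathematical Journal}, 19, 6--12.
\item Carl, B. (1997) Metric entropy of convex hulls in Hilbert spaces. {\em Bulletin of the London Mathematical Society}, 29, 452--458.
\item Darboux, G. (1910) {\em Le\c cons sur les syst\`emes orthogonaux et les coordonn\'ees curvilignes}, 2nd edn. Paris: Gauthier-Villars.
\item Ehm, W., Gneiting, T., Jordan, A. and Kr\"uger, F. (2016) Of quantiles and expectiles: Consistent scoring functions, Choquet representations and forecast rankings. {\em Journal of the Royal Statistical Society B}, 78, 505--562.
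\item Fissler, T. and Ziegel, J. F. (2016) Higher order elicitability and Osband's principle. {\em Annals of Statistics}, 44, 1680--1707.
\item Fissler, T. and Ziegel, J. F. (2021) On the elicitability of range value at risk. {\em Statistics and Risk Modeling}, 38, 25--46.
\item Friedrichs, K. O. and Lax, P. D. (1971) Systems of conservation equations with a convex extension. {\em Proceedings of the National Academy of Sciences}, 68, 1686--1688.
\item Frongillo, R. and Kash, I. A. (2015) Vector-valued property elicitation. {\em Conference on Learning Theory}, 710--727.
\item Frongillo, R. and Kash, I. A. (2021) Elicitation complexity of statistical properties. {\em Biometrika}, 108, 857--879.
\item Frongillo, R., Kash, I. A. and Becker, S. (2016) Open problem: Property elicitation and elicitation complexity. {\em Conference on Learning Theory}.
\item Harrison, D. K. (1975) A Grothendieck ring of higher degree forms. {\em Journal of Algebra}, 35, 123--138.
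\item Jenssen, H. K. and Kogan, I. A. (2012) Extensions for systems of conservation laws. {\em Communications in Partial Differential Equations}, 37. arXiv:1103.5250.
\item Johansen, S. (1974) The extremal convex functions. {\em Mathematica Scandinavica}, 34, 61--68.
\item Kleinberg, R., Paes Leme, R., Schneider, J. and Teng, Y. (2023) U-calibration: Forecasting for an unknown agent. arXiv:2307.00168.
\item Osband, K. H. (1985) {\em Providing Incentives for Better Cost Forecasting}. PhD thesis, University of California, Berkeley.
\item Patton, A. J. (2020) Comparing possibly misspecified forecasts. {\em Journal of Business and Economic Statistics}, 38, 796--809.
\item Perthame, B. and Tzavaras, A. E. (2000) Kinetic formulation for systems of two conservation laws and elastodynamics. {\em Archive for Rational Mechanics and Analysis}, 155, 1--48.
\item Savage, L. J. (1971) Elicitation of personal probabilities and expectations. {\em Journal of the American Statistical Association}, 66, 783--801.
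\item Serre, D. (2000) {\em Systems of Conservation Laws 2}. Cambridge University Press.
\item Ziegel, J. F., Kr\"uger, F., Jordan, A. and Fasciati, F. (2020) Robust forecast evaluation of expected shortfall. {\em Journal of Financial Econometrics}, 18, 95--120.
\end{list}

\section*{Appendix A: Proofs}

\subsection*{A1\quad Proof of Theorem 1}

We extend $T$ to positive multiples of distributions. By (R1) it is smooth on finite-dimensional families. Differentiating $\nabla L(x,F_x)=0$ shows that $v_{F_a-F_0}$ is minus the $a$th unit vector. Hence $v_{F_z}(x)=x-z$, and for $\tau>0$,
\begin{equation}\label{line}
T(F_z+\tau F)=x\iff z=x+\tau v_F(x).
\end{equation}
Applying this with small $\tau$ gives two facts.
\begin{itemize}
\item[(F1)] The span $\mathcal A_x$ of the matrices $Dv_F(x)$, $F\in\cF$, equals the span of the matrices $g(x)^{-1}J_G$ with $T(G)=x$. Its members are therefore self-adjoint with respect to $g(x)$.
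\item[(F2)] An affine function $\ell$ on $\cF$ that vanishes on $T^{-1}(x)$ satisfies $\ell(F)=-\sum_a v_F(x)_a\,\ell(F_a-F_0)$. It is thus a linear combination of the components of $\nabla L(x,\cdot)$.
\end{itemize}

\emph{Necessity.} By consistency, $\phi(x)=-S(x,F_x)=\max_z\{-S(z,F_x)\}$ is convex, with subgradient $\phi'_a(x)=-S(x,F_a-F_0)$. Define $e_F$ by (\ref{savage}). Near a given point, and for small $\tau>0$, the function
\[
\phi_\tau(z)=-S\big(T(F_z+\tau F),F_z+\tau F\big)
\]
is convex for the same reason. By (\ref{line}) it has the subgradient $\phi'(x)$ at $z=x+\tau v_F(x)$, and
\[
\phi_\tau(x+\tau v_F(x))=\phi(x)-\tau e_F(x).
\]
As $x\mapsto x+\tau v_F(x)$ is a local diffeomorphism, $e_F$ is locally Lipschitz. Differentiation gives $(I+\tau Dv_F)^\top\nabla\phi=\nabla\phi-\tau\nabla e_F$ almost everywhere, as claimed. The field $Dv_F^\top\nabla\phi$ is free of curl exactly when (\ref{pde}) holds.

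\emph{Sufficiency.} Let $T$ map the segment $G_\tau$, $0\le\tau\le1$, into $O$, and put $x_0=T(G_0)$. For small $\delta>0$ and $z$ in a small ball around $x_0$, let $\mu=G_\tau+\delta F_z$ and $x=T(\mu)$. Write $\partial_a$ for the derivatives in the parameters $(\tau,z)$. Then $Dv_\mu\,\partial_ax=-v_{\partial_a\mu}$, and $z\mapsto x$ is a local diffeomorphism. The function $\gamma(\tau,z)=S(x,\mu)=e_\mu(x)$ is Lipschitz. Almost everywhere,
\[
\partial_a\gamma=e_{\partial_a\mu}(x)-\ip{\nabla\phi}{Dv_\mu\,\partial_ax}=S(x,\partial_a\mu).
\]
By (\ref{osband}), its distributional Hessian has the entries $-\ip{\nabla^2\phi\,Dv_\mu\,\partial_ax}{\partial_bx}$. The matrix $Dv_\mu=g^{-1}J_\mu$ is diagonalizable with positive eigenvalues. By (\ref{pde}), its eigenspaces are orthogonal with respect to $\nabla^2\phi$. Hence $\nabla^2\phi\,Dv_\mu$ is positive semidefinite, and $\gamma$ is concave.

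Every subgradient of $\phi$ is a convex combination of limits of gradients. So $S(x,\partial_a\mu)$ is a supergradient of $\gamma$ at every parameter value. At $(\tau,z)=(0,x_0)$ we have $x=x_0$, and we obtain $S(T(\mu),\mu)\le S(x_0,\mu)$ for $\mu=G_1+\delta F_{x_0}$. Now let $\delta\to0$.

\emph{Locality.} If $S$ is consistent on each member of an open cover, then $\tau\mapsto S(T(G_\tau),G_\tau)$ is locally a minimum of affine functions, hence concave. Its local supporting lines are then global ones, which is the required inequality. \hfill$\Box$

\subsection*{A2\quad An integrability lemma}

We need Darboux's theorem with side conditions. On a closed box, attach to each component $u_l$ of an unknown vector $u$ a set $O_l$ of \emph{own} coordinates, and consider the system
\begin{equation}\label{darboux}
\partial_au_l=(A_au)_l\qquad(a\notin O_l)
\end{equation}
with smooth matrices $A_a$. For an arbitrary smooth $u$, let $d_{a,l}$ be the left side minus the right side. We allow side conditions of the form $\kappa(u)=\partial_cu_l-\partial_{c'}u_{l'}=0$, where $c,c'\in O_l=O_{l'}$.

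\head{Lemma 1.} {\em Suppose that for every smooth $u$ and $a,c\notin O_l$, the expressions
\begin{equation}\label{compat}
\partial_c(A_au)_l-\partial_a(A_cu)_l\qquad\text{and}\qquad\kappa(A_au)
\end{equation}
are linear combinations, with fixed smooth coefficients, of the quantities $d$ and $\kappa(u)$. Given a base point $b$, prescribe each $u_l$ smoothly on the $O_l$-plane through $b$, subject to the side conditions. Then (\ref{darboux}) has a unique smooth solution, and it satisfies the side conditions. Its supremum norm is bounded by a multiple of that of the data. For constant data it is smooth in $(x,b)$.}

\medskip\noindent\emph{Proof.} Integrate (\ref{darboux}) from the $O_l$-plane to $x$, along the remaining coordinates in increasing order. This gives a system of Volterra equations, as all integrations stay between $b$ and $x$. Its Neumann series converges along with all derivatives, and the bound and uniqueness follow.

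By construction, $d_{c,l}=0$ on the plane $\Pi_{c,l}$ where the coordinates after $c$ that are not in $O_l$ have their base values. Let $a<c$. Both directions are tangent to $\Pi_{c,l}$, so on this plane $\partial_cd_{a,l}=\partial_cd_{a,l}-\partial_ad_{c,l}$. By hypothesis, this is linear in $(d,\kappa)$. Similarly, $\partial_c\kappa(u)=\kappa(A_cu)+\kappa(d_c)$, and the last term vanishes on $\Pi_{c,l}$. Integrating along the same paths, we find that $(d,\kappa)$ solves a homogeneous Volterra system. Hence it vanishes. \hfill$\Box$

\subsection*{A3\quad Proof of Theorem 2}

We work in a mixture chart. To \emph{shrink} means to pass to a smaller nonempty open set, which we do finitely many times. A \emph{relation} is a linear differential operator with smooth coefficients that annihilates all local distributional solutions of (\ref{pde}). The relations form a left ideal $\mathcal I$ in the ring $\mathcal D$ of all such operators. We regard principal symbols as symmetric products of vector fields, that is, as polynomials on covectors. The symbols of the relations form a homogeneous ideal $\mathfrak i$.

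\head{Step 1: Mixed derivatives.} Let $E_1,E_2,\dots$ be the maximal common eigenspaces of $\mathcal A_x$, and let $E_0$ be the $g$-orthogonal complement of their sum. We shrink so that $\mathcal A_x$ and all these spaces are smooth bundles. This is possible because each is determined by finitely many smooth matrices, whose ranks and eigenvalue multiplicities are locally constant on a dense open set. A product of vector fields is \emph{mixed} if it has a factor from $E_0$, or factors from two different eigenspaces. We claim that all mixed cubic products lie in $\mathfrak i$.

By (\ref{pde}), $\mathfrak i$ contains $X\cdot(AY\cdot Z-Y\cdot AZ)$ for $A\in\mathcal A$. Let $C$ be a symmetric trilinear form that annihilates these products at a point. Then any $A\in\mathcal A$ can be moved from one argument of $C$ to another. As in Harrison (1975),
\[
C(X,Y,ABZ)=C(AX,BY,Z)=C(X,Y,BAZ)\qquad(A,B\in\mathcal A).
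\]
The null space $W$ of $C$ is invariant under $\mathcal A$. By (F1) so is $W^\perp$, and the members of $\mathcal A$ commute on $W^\perp$. Hence $W^\perp$ is spanned by common eigenvectors, and $E_0\subseteq W$. Also, $C(X,Y,\cdot)=0$ if $X$ and $Y$ lie in different eigenspaces. Thus $C$ vanishes on the mixed products. Conversely, a form that vanishes on the mixed products annihilates the products above. The two spans therefore agree at every point and have constant rank, which proves the claim.

\head{Step 2: A single eigenspace.} Let $E$ be an eigenspace, and write $Dv_FX=\eta_FX$ for $X\in E$. Call $E$ \emph{inert} if $E^p\subseteq\mathfrak i$ for some $p$. We show that, after shrinking, either $E$ is inert or there is a submersion $t$ into some $\R^r$, $r\ge1$, such that
\begin{itemize}
\item[(i)] $dt$ annihilates $E^\perp$, and $Z\cdot E^p\subseteq\mathfrak i$ for large $p$ if $Z\in E$ and $Zt=0$;
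\item[(ii)] the symbol of every relation, on every open subset, vanishes on the span of the components of $dt$;
\item[(iii)] if $r\ge2$, then $t$ is a Bayes ratio, and $S_\psi$ has the potential $\gamma\psi(t)$ with a fixed smooth $\gamma>0$.
\end{itemize}

Suppose first that $E$ is spanned by one vector field $X$. For $Y\in E^\perp$, Step 1 gives $YX^2\equiv P_Y$ modulo $\mathcal I$, where $P_Y$ has order at most two. Hence $[Y,Z]X^2\equiv YP_Z-ZP_Y$ for $Y,Z\in E^\perp$. If $[Y,Z]$ has a nonzero component in $E$, we multiply the symbol of this relation by $X$ and discard mixed terms. This gives $X^4\in\mathfrak i$ after shrinking. Otherwise $E^\perp$ is involutive and has a first integral $t$. If (ii) fails somewhere, we multiply the offending symbol by $X^2$ and find again that $E$ is inert after shrinking.

Now let $\dim E\ge2$. Following Boillat (1972), apply the bracket of $X,X'\in E$ to $v_F$:
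\[
(Dv_F-\eta_F)[X,X']=(X\eta_F)X'-(X'\eta_F)X .
\]
The left side lies in $E^\perp$ and the right side in $E$, so both vanish. Hence $E$ is involutive, and $\eta_F$ and $c_F=v_F-\eta_Fx$ are constant along its leaves. In particular, $\eta_F$ is a linear combination of the components of $v_F$ at two points of a leaf. In a foliation chart, let the coordinates $\xi_i$ label the leaves, and put
\[
P_{F,i}\,\phi=(\partial_{\xi_i}\eta_F)\,(\ip{x}{\nabla\phi}-\phi)+\ip{\partial_{\xi_i}c_F}{\nabla\phi}.
\]
The first-order part of $P_{F,i}$ is the vector field $Z=(Dv_F-\eta_F)\partial_{\xi_i}$, and these fields span $E^\perp$. For a solution $\phi$ and $X\in E$, we have $XP_{F,i}\phi=\nabla^2\phi(X,Z)=0$ by (\ref{pde}). For any $\phi$,
\begin{equation}\label{flux}
\nabla\big(\ip{\nabla\phi}{v_F}-\eta_F\phi\big)=\nabla^2\phi\;v_F+\sum_i(P_{F,i}\phi)\,\nabla\xi_i .
\end{equation}

Call an operator \emph{basic} if it is congruent to a finite sum $\sum b_a\sigma_a$, with smooth functions $b_a$ and operators $\sigma_a$ such that $X\sigma_a\in\mathcal I$ for all $X\in E$. The derivatives $\partial_{\xi_i}\sigma_a$ have the same property, so the basic operators form a left ideal. It contains the $P_{F,i}$, and hence all their iterated commutators. After shrinking, these span a bundle $\mathcal P$ of operators of order at most one. The bundle is closed under commutators, and we may assume that its projection to vector fields has constant rank.

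If $P$ is basic and $X_1,\dots,X_p\in E$, then $X_1\cdots X_pP\equiv\sum(X_1\cdots X_pb_a)\sigma_a$. The order of the right side is bounded as $p$ grows. So for large $p$ the symbol of the left side lies in $\mathfrak i$. If $\mathcal P$ contains the identity, then $E$ is inert.

Otherwise $\mathcal P$ projects isomorphically onto an involutive distribution that contains $E^\perp$. By the theorem of Frobenius, the functions annihilated by $\mathcal P$ are the functions $\gamma\psi(t)$, where $\gamma>0$ is fixed and $t$ is a full set of first integrals of the distribution. The preceding paragraph gives (i), or shows that $E$ is inert if there are no first integrals. By (\ref{flux}), each $\phi=\gamma\psi(t)$ solves (\ref{pde}) and has the signed score $\ip{\nabla\phi}{v_F}-\eta_F\phi$. Applying a relation to $\gamma\exp(\tau\ip{\omega}{t})$ and letting $\tau\to\infty$ gives (ii). Finally, this signed score equals (\ref{bregman}) with
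\[
B_0=\eta_F\gamma-\ip{\nabla\gamma}{v_F},\qquad B_a=t^aB_0-\gamma\ip{\nabla t^a}{v_F}.
\]
If $T(F)=x$, then $v_F(x)=0$ and $\eta_F(x)>0$. This gives (\ref{ratio}) and (iii).

\head{Step 3: A normal form.} Let $t_1,\dots,t_s$ belong to the eigenspaces that are not inert. By (i) their differentials are jointly independent, so we can complete them to coordinates $(t_1,\dots,t_s,w)$. A partial derivative $\partial^\beta$ is \emph{pure} if it involves the coordinates of a single block $t_j$ only. By Step 1 and (i), there is a $q\ge3$ such that $\mathfrak i$ contains every form of degree $q$ that vanishes on each of the spans of the $dt_j$. Thus every derivative of order at least $q$ that is not pure is congruent to an operator of lower order.

Among all families of pointwise independent relations of order less than $q$, on all open subsets, choose a largest one, and shrink to its domain. Every relation of order less than $q$ is then a combination of this family. Shrinking again, complete the family to a pointwise basis of the operators of order less than $q$ by partial derivatives $p_1,\dots,p_n$. We take $p_1$ to be the identity, which is possible because constants solve (\ref{pde}).

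Then $\mathcal D/\mathcal I$ is a free module over the smooth functions, whose basis consists of $p_1,\dots,p_n$ and the pure derivatives of order at least $q$. These operators clearly span. In a relation among them, the pure terms of highest order vanish by (ii), and then all terms vanish by the choice of the $p_i$.

Let $u=(p,u_1,\dots,u_s)$, where $u_j$ lists the pure derivatives of order $q$ in the block $t_j$. The components of $u_j$ have the own coordinates $t_j$, and $p$ has none. In $\mathcal D/\mathcal I$ we obtain a system (\ref{darboux}) with the following structure.
\begin{itemize}
\item[(S1)] $\partial_ap$ involves only $p$ and, if $a$ belongs to a block $t_j$, the vector $u_j$.
\item[(S2)] For $a$ outside $t_j$, the derivative $\partial_au_j$ involves only $p$ and $u_j$.
\end{itemize}
For (S2), write $\partial_a\partial^\beta=\partial_c(\partial_a\partial^{\beta'})$ with $c$ in the block $t_j$. The inner derivative has order $q$ and is not pure, so it reduces to $p$, and (S1) applies. As side conditions we take the identities $\partial_c\,\partial^{\beta}\partial_{c'}=\partial_{c'}\,\partial^\beta\partial_c$ within each block, where $|\beta|=q-1$.

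The hypothesis of Lemma 1 holds. To see this, expand an expression in (\ref{compat}). Replace each derivative covered by (\ref{darboux}) with its right side plus $d$. Replace each own derivative with one fixed representative of the corresponding pure derivative of order $q+1$, at the cost of a term $\kappa$. Apart from $d$ and $\kappa$, there remains a linear form in $u$ and these representatives. The same substitution can be made in $\mathcal D/\mathcal I$, where the expression is zero because partial derivatives commute. By freeness, the linear form is zero.

Every solution of (\ref{pde}) yields a solution of this system. Conversely, let $u$ be a smooth solution of the system, and let $\phi$ be its first component. By induction on the order, each derivative of $\phi$ of order at most $q$ is given by its expansion in the basis. So $\phi$ satisfies all relations of order at most $q$, and these include (\ref{pde}).

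\head{Step 4: Threshold families.} Let $r_j=1$ and write $t=t_j$. On a closed box, take a base point with $t=\theta$ and the other coordinates fixed. Prescribe the data $u_j=1$, with all other data zero. Lemma 1 gives a solution $\phi_\theta$ of (\ref{pde}) that is smooth in $(x,\theta)$.

By (S1) and (S2), on the surface $t=\theta$ the components other than $u_j$ solve a closed system with zero data, so they vanish there. Then $u_j$ solves homogeneous linear ordinary differential equations on the surface and stays positive. Thus $\phi_\theta=(t-\theta)^q a(x,\theta)$, where $a$ is smooth and positive on the surface. It follows that
\[
f_\theta=(-\partial_\theta)^{q-1}\phi_\theta
\]
is a smooth solution with $f_\theta=0$ and $\partial_tf_\theta>0$ on the surface.

Put $\phi_{j,\theta}=\one(t>\theta)f_\theta$. In the mixture chart,
\[
\nabla^2\phi_{j,\theta}=\one(t>\theta)\nabla^2f_\theta+\partial_tf_\theta\;\delta(t-\theta)\,\nabla t\,\nabla t^\top .
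\]
By (i), $Dv_F^\top\nabla t=\eta_F\nabla t$. So $\phi_{j,\theta}$ solves (\ref{pde}). For the same reason, the function $e_F$ that belongs to $f_\theta$ is constant on the surface, and we normalize it to vanish there. Let $B_{j,\theta}$ be the resulting signed score of $f_\theta$. Then $\phi_{j,\theta}$ has the signed score $\one(t>\theta)B_{j,\theta}$, and $B_{j,\theta}=\partial_tf_\theta\,\ip{\nabla t}{v_F}$ on the surface. Together with (iii), this proves part (a).

\head{Step 5: Uniqueness.} Let $Q$ be a cube with side $\varepsilon$, and rescale it to the unit cube. The coefficients of the system are then $O(\varepsilon)$ in $C^q$. Let $\mathrm{Av}_a$ denote averaging over $x_a$ with a fixed smooth density of compact support, and let $I_a$ be the primitive in $x_a$ with average zero. Then
\begin{equation}\label{homotopy}
f=\mathrm{Av}_af+I_a\partial_af .
\end{equation}
Both operators are bounded on $C(\bar Q)$. Their adjoints preserve test functions and are bounded in $C^q$, so the operators are also bounded on the dual $\mathcal B$ of $C_0^q(Q)$.

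If $\phi$ is a Lipschitz solution, then $u\in\mathcal B$. Applying (\ref{homotopy}) to $u_l$ in all coordinates outside $O_l$ gives $u=\bar u+\cK u$, where $\bar u_l$ is the average of $u_l$ over these coordinates. For small $\varepsilon$, the operator $\cK$ is a contraction on both $\mathcal B$ and $C(\bar Q)$. We fix such a cube.

Let $R_j\phi$ be the average of $\phi$ over all coordinates outside $t_j$, and let $R=(R_1,\dots,R_s)$. The vector $\bar u$ consists of $n$ constants and of derivatives of the $R_j\phi$. Hence the Lipschitz solutions with $R\phi=0$ form a space of dimension at most $n$. Moreover, if $R\phi$ is smooth up to the boundary, then $\phi\in C^q(\bar Q)$.

\head{Step 6: The representation.} Let $\mathcal Y$ be the Banach space of tuples $\psi=(\psi_j)$ of Lipschitz functions of $t_j$ whose Hessians are finite measures. We define a solution $\Lambda\psi=\sum_j\Lambda_j\psi_j$ as follows.

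If $r_j\ge2$, we multiply $\gamma_j$ by a positive function of $t_j$ so that $R_j\gamma_j=1$, and we put $\Lambda_j\psi_j=\gamma_j\psi_j(t_j)$. If $r_j=1$, then $R_j\phi_{j,\theta}=\one(t>\theta)\,m(t,\theta)$, where $m$ is smooth and $m(\theta,\theta)=0$. We normalize $\phi_{j,\theta}$ so that $\partial_tm(\theta,\theta)=1$. We put $\Lambda_j\psi_j=\int\phi_{j,\theta}\dd H_j(\theta)$, where $H_j$ is the unique finite signed measure that solves the Volterra equation
\[
H_j+\int_{\theta<t}\partial_t^2m(t,\theta)\dd H_j(\theta)=\psi_j'' .
\]
Thus $H_j-\psi_j''$ has a bounded density.

In both cases $R_j\Lambda_j\psi_j-\psi_j$ is affine. For $l\ne j$ the function $R_l\Lambda_j\psi_j$ is smooth, because $t_j$ has been integrated out. So $R\Lambda=I+K$, where $K$ maps $\mathcal Y$ boundedly into every space $C^m$. In particular $K$ is compact, and $I+K$ has finite-dimensional kernel and cokernel.

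Let $\mathcal N_0$ be the space of Lipschitz solutions for which $R\phi$ is smooth up to the boundary. Let $\mathcal N_1\subseteq\mathcal N_0$ consist of the $\Lambda\psi$ with $\psi$ smooth up to the boundary. If $(I+K)\psi$ is smooth, then so is $\psi$. Hence $R\mathcal N_1$ has finite codimension in $R\mathcal N_0$. By Step 5, $\mathcal N_1$ has a finite-dimensional complement $\mathcal N$ in $\mathcal N_0$, and $\mathcal N\subseteq C^q(\bar Q)$.

Now let $\phi$ be the potential of a score that is consistent near $\bar Q$. In the box coordinates $\phi$ is Lipschitz and semiconvex, and so are the $R_j\phi$. As $\phi-\Lambda R\phi\in\mathcal N_0$, we can write $\phi=\Lambda\psi+\nu$, where $\nu\in\mathcal N$ and $\psi-R\phi$ is smooth. So each $\psi_j$ is semiconvex, and each $H_j$ is bounded below by a multiple of Lebesgue measure. Adjoin the smooth solutions $\gamma_j|t_j|^2$ and $\int\phi_{j,\theta}\dd\theta$ to $\mathcal N$. We can then make the $\psi_j$ convex and the $H_j$ nonnegative. Passing from potentials to signed scores gives (\ref{main}).

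If $\Lambda\psi$ lies in a fixed finite-dimensional space, then so does $(I+K)\psi$, and hence so does $\psi$. This completes part (b). For part (c), the Hessian of the potential of (\ref{main}) is a positive semidefinite measure plus a bounded function. Adding a large multiple of $g$ makes it positive semidefinite, and Theorem 1 applies. \hfill$\Box$

\subsection*{A4\quad Proof of Theorem 3}

We use subscripts for the derivatives of $L$. By (D) and (F2), $L_{ij}=\sum_l\Gamma^l_{ij}L_l$ for $i\ne j$. For distinct $i,j,l$, evaluating $L_{ijl}$ on a level set gives $\Gamma^l_{ij}L_{ll}=\Gamma^i_{jl}L_{ii}$. By (D) both coefficients vanish, which proves (\ref{gamma}).

For a consistent score, Theorem 1 and (F1) show that $MJ_F$ is symmetric and positive semidefinite when $T(F)=x$. By (D), $M$ is therefore diagonal, with nonnegative entries $\lambda_i$. By (\ref{gamma}), the field $(\lambda_iL_i)_i$ is free of curl for all $F$ if and only if
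\begin{equation}\label{lambda}
\partial_j\lambda_i=\Gamma_{ij}(\lambda_j-\lambda_i)\qquad(j\ne i).
\end{equation}
This is a system (\ref{darboux}) with $O_i=\{i\}$. Comparing the coefficients of $L_i$ in $\partial_lL_{ij}=\partial_iL_{jl}$ gives $\partial_l\Gamma_{ij}=\Gamma_{ij}\Gamma_{jl}+\Gamma_{il}\Gamma_{lj}-\Gamma_{ij}\Gamma_{il}$. Modulo (\ref{lambda}), the derivative in $x_l$ of the right side of (\ref{lambda}) is therefore
\[
\Gamma_{il}(\Gamma_{lj}-\Gamma_{ij})(\lambda_j-\lambda_i)+\Gamma_{ij}(\Gamma_{jl}-\Gamma_{il})(\lambda_l-\lambda_i).
\]
This is symmetric in $j$ and $l$, so Lemma 1 applies.

\emph{Continuous data.} The $i$th \emph{edge} is parallel to the $i$th axis, with $x_j=a_j$ if $\Gamma_{ij}\ge0$, and $x_j=b_j$ otherwise. In a direction leading away from this edge, $\lambda_i$ has the derivative $|\Gamma_{ij}|(\lambda_j-\lambda_i)$. Integrating from the edge, one coordinate at a time, shows that a continuous solution with edge values $h_i$ satisfies
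\begin{equation}\label{edge}
\lambda_i(x)=w_i(x)\,h_i(x_i)+(\cK\lambda)_i(x).
\end{equation}
Here $w_i$ is smooth and positive and equals one on the edge. The operator $\cK$ is positive, and it integrates each $\lambda_j$, $j\ne i$, along a segment in direction $j$ against a bounded smooth kernel. The constant solution gives $\cK1=1-w$. So $\cK$ is a contraction in the supremum norm.

By Lemma 1 and uniform approximation, any continuous data on the axes through one corner of $Q$ determine a continuous solution. Its values on the $i$th edge equal the $i$th datum times a positive function, plus a remainder made of integrals of the $\lambda_j$, $j\ne i$. By (\ref{lambda}) the remainder is Lipschitz in $x_i$. So the map from corner data to edge values is an invertible operator plus a compact one. It is injective by (\ref{edge}), and hence bijective. Thus
\[
\lambda^h=\sum_{n\ge0}\cK^n(wh)
\]
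solves (\ref{lambda}) for every continuous $h$. If $h\ge0$, then $\lambda^h\ge0$. Integrating $\sum_i\lambda^h_iL_i\dd x_i$ from the lower corner, along the coordinates in order, then gives a score that is consistent on $Q$ by Theorem 1.

\emph{Measure data.} Let $h_i$ be a continuous probability density supported in $(\theta,\theta+\varepsilon)$, let the other data be zero, and let $\varepsilon\to0$. Then $\cK(wh)$ converges boundedly and pointwise, and so does the rest of the series. Hence the scores converge pointwise to a consistent score $S^*_{i,\theta}$. For finite signed measures $H_i$ on the open intervals $(a_i,b_i)$, the mixture (\ref{choquet}) has the matrix $M$ with diagonal entries
\[
\lambda^H_i=w_i\,H_i(\mathrm dx_i)+\rho_i,\qquad \rho=\sum_{n\ge1}\cK^n(wH),
\]
where $\rho$ is a function bounded by a multiple of the total variation of $H$. This gives the stated form of $S^*_{i,\theta}$. It also shows that nonnegative mixtures lie in $\mathcal S$.

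As $x$ approaches the $i$th edge, the segments in $(\cK\lambda^H)_i$ shrink to endpoints, where $H$ has no mass. So $\rho_i\to0$ uniformly in $x_i$. Thus $H_i$ is the limit of the averages of $\lambda_i^H$ over thin tubes along the edge. In particular, $\lambda^H$ determines $H$, and $\lambda^H\ge0$ implies $H\ge0$.

\emph{Completeness.} It remains to show that every solution $\lambda$ of (\ref{lambda}) in finite measures is of the form $\lambda^H$. Use (\ref{homotopy}) with densities that are supported in $(a_j,a_j+1/\omega)$ and bounded by $2\omega$. In the weighted norm $\int\exp(-\omega\sum_jx_j)\dd|f|$, the operators $\mathrm{Av}_j$ and $I_j$ have norms $O(1)$ and $O(1/\omega)$. For large $\omega$, the contraction argument of Step 5 shows that $\lambda$ is determined by the averages $R_i\lambda$ of the $\lambda_i$ over the coordinates $x_j$, $j\ne i$.

The map $H\mapsto R\lambda^H$ is therefore injective. After division by a positive function, it is the identity plus an operator with a bounded measurable kernel. Such an operator maps bounded sets of measures into bounded sets of $L^\infty$, which are relatively weakly compact in $L^1$. By dominated convergence, it maps weakly convergent sequences in $L^1$ to norm convergent ones. So its square is compact, and by the Fredholm alternative $H\mapsto R\lambda^H$ is onto. Choosing $H$ with $R\lambda^H=R\lambda$ gives $\lambda=\lambda^H$. \hfill$\Box$

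\subsection*{A5\quad Proof of Theorem 4}

Put $C_a=B_a-t^aB_0$ for $a=1,2$. For $\psi$ in the Banach space $C_b^2(\R^2)$,
\[
\nabla S_\psi=-\psi\nabla B_0-\sum_a\partial_a\psi\,(\nabla B_a-t^a\nabla B_0)-\sum_{a,b}\partial_a\partial_b\psi\;C_a\nabla t^b .
\]
By (\ref{ratio}) and (F2), each $C_a$ is a smooth combination of the components of $\nabla L$. So $S_\psi$ satisfies (\ref{osband}) with a continuous $M$, and $L+\varepsilon S_\psi$ is consistent near $\bar Q$ for small $\varepsilon$.

Fix $x_0\in Q$. In a mixture chart, differentiating $C_1(x,F_x)=0$ gives $C_1(x,F_b-F_0)=B_0(x,F_x)\,\partial_bt^1$. Hence there is an $F\in\cF$ with $C_1(x_0,F)\ne0$, which we fix.

Suppose that a finite-parameter family generates. Adjoin $L(\cdot,F)$ and the constant function $1$ to the functions $S(\cdot,F)$ of the family, and let $\mathcal H$ be their closed absolutely convex hull in $L^2(Q)$. Each $S_\psi(\cdot,F)$ lies in some multiple of $\mathcal H$. By Baire's theorem, one multiple contains $S_\psi(\cdot,F)$ for all $\psi$ in the unit ball of $C^2_b$.

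We use the following bound (Ball and Pajor 1990; Carl 1997). If a subset of a Hilbert space can be covered by $O(\delta^{-d})$ balls of radius $\delta$, then the logarithm of the covering number of its absolutely convex hull is $O(\delta^{-2d/(d+2)})$. For $\mathcal H$ the logarithm is thus $o(\delta^{-2})$.

On the other hand, let $\chi\ne0$ be a smooth function supported in the unit square. Place $n\asymp\delta^{-2}$ disjoint squares with side $\delta$ and corners $\tau_i$ in a fixed small neighborhood of $t(x_0)$. For signs $\sigma_i$, put
\[
\psi_\sigma(t)=\delta^2\sum_{i=1}^n\sigma_i\,\chi\big((t-\tau_i)/\delta\big).
\]
These functions are bounded in $C_b^2$. The $i$th summand contributes $\mp\delta\ip{\nabla\chi}{C}+O(\delta^2)$ to $S_{\psi_\sigma}(\cdot,F)$. The contributions have disjoint supports. As $C=(C_1,C_2)$ is continuous and nonzero near $x_0$, each has norm at least $c\delta^2$ in $L^2(Q)$, for some $c>0$.

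There are at least $e^{n/8}$ sign vectors that differ pairwise in at least $n/4$ places. The corresponding functions are separated by a constant multiple of $\delta^2\sqrt n\asymp\delta$. This contradicts the bound $o(\delta^{-2})$. \hfill$\Box$

\section*{Appendix B: Details for the examples}

For real outcomes, let $\cF$ consist of the distributions with a smooth positive density $f$ and finite variance, and let $U=T(\cF)$. Suppose that finitely many functions of $y$ are linearly independent together with the constant. Then their expectations can be moved over a neighborhood by small smooth perturbations of $f$ with compact support. Applied to the components of the gradient of the loss, this shows that $U$ is open and that (R2) holds.

For Expected Shortfall,
\[
L_1=e^{-x_2}\,\frac{F(x_1)-\alpha}{1-\alpha},\qquad L_2=e^{-x_2}\big(x_2-\E_Fb_\alpha(x_1,Y)\big),\qquad L_{12}=-L_1 .
\]
The Hessian is $J_F=e^{-x_2}\,\mathrm{diag}\big(f(x_1)/(1-\alpha),\,1\big)$. The value $f(x_1)$ varies over a level set, so (D) holds. For two levels, we take the sum of the two reference losses. Each $b_\alpha$ is then a smooth signed score, as (\ref{ratio}) requires. For the first two moments, and for two of three category probabilities, $B_0=1$ and the scores $B_a$ do not depend on $x$.

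The loss (\ref{interval}) is convex in $x$. Its expectation tends to infinity at the boundary of the half plane and at infinity. With $\Delta=x_2-x_1$,
\[
L_1=\frac{L-2\,\E_F(Y-x_1)_+}{\Delta},\qquad L_2=\frac{2\,\E_F(x_2-Y)_+-L}{\Delta},\qquad L_{12}=\frac{L_2-L_1}{\Delta},
\]
and $J_F=(2/\Delta)\,\mathrm{diag}\big(1-F(x_1),\,F(x_2)\big)$. This gives (R1). By equivariance under changes of location and scale, $U$ is the whole half plane. The constant, the two components of the gradient of the loss, and the indicators $\one(y\le x_1)$ and $\one(y\le x_2)$ are linearly independent, as their jumps and kinks show. This gives (R2) and (D).

In the bivariate case $d=1$, the whole plane is a common eigenspace. Step 2 of Appendix A3 then shows that $v_F=\eta_Fx+c_F$, with constants $\eta_F$ and $c_F$ that are affine in $F$. So $T(F)=-c_F/\eta_F$ in the mixture chart.

\end{document}
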